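\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Test}{\mathbf{T}}
\newcommand{\Ball}{\mathbf{B}}
\newcommand{\dle}{\sqsubseteq}
\newcommand{\up}{\mathord{\uparrow}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[FS-domains are maximal among stably compact spaces]
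{FS-domains form a maximal cartesian closed category of pointed stably
compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The FS-domains form a maximal cartesian closed category of pointed
continuous domains. We prove that they remain maximal when continuity is
dropped: among pointed stably compact spaces, and among pointed
core-compact dcpos. One object is responsible. We construct a countably
based FS-domain whose presence in a cartesian closed category of such
spaces forces every object to be an FS-domain.

This object consists of the formal balls of an infinite-dimensional compact
metric space, with a bottom and three points on top. Complex $K$-theory
modulo $3$ shows that the metric space cannot be rounded continuously to
finitely many small formal balls. An object that is not quasicontinuous
would produce such a rounding.

RB-domains do not have this effect. We show that compact topological
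semilattices, continuous or not, form a cartesian closed category, and that
all RB-domains can be added to it. Hence there is no largest cartesian
closed category of pointed stably compact spaces.
\end{abstract}

\maketitle

\section{Introduction}

Which spaces can be used to interpret higher types? Smyth answered this for
countably based algebraic domains \cite{Smyth}. Jung answered it for
continuous domains: every cartesian closed full subcategory of pointed
domains consists of FS-domains or consists of L-domains \cite{Jung}. It has
recently been shown that the FS-domains are strictly more general than the
RB-domains \cite{CKL,Chen,Abbadini}, and that they are closed under the
probabilistic powerdomain \cite{XSZ}.

Jung's classification assumes continuity. Much of domain theory does not need
this assumption and works for all stably compact spaces, including Stone
duality \cite{JS} and the probabilistic powerdomain \cite{AJK}. Function
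spaces are the exception. The question whether some cartesian closed category
of stably compact spaces strictly contains the FS-domains goes back, as far as
I know, to Jung and S\"underhauf \cite{JS}. There are two partial results, both
for dcpos. Jia, Jung, Kou, Li, and Zhao proved that a cartesian closed category
of quasicontinuous dcpos consists of domains \cite{JJKLZ}. Jia, Jung, and Li
proved that a cartesian closed category of pointed locally compact sober dcpos
consists of meet-continuous dcpos, which are either all stably compact or all
L-dcpos \cite{JJL}.

We settle the question in a setting that includes all locally compact sober
spaces and all core-compact dcpos. The terminology is recalled in
Section~\ref{sec:setup}.

\begin{theorem}[Main theorem]\label{thm:main}
There is a countably based FS-domain $\Test$ with the following property.
Let $\Cat$ be a full subcategory of the category of core-compact d-spaces and
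continuous maps. Suppose that $\Cat$ is closed under finite topological
products, is cartesian closed, and contains $\Test$. Then every object of
$\Cat$ is a domain with its Scott topology, and every pointed object of $\Cat$
is an FS-domain.
\end{theorem}

\begin{corollary}\label{cor:max}
The FS-domains form a maximal cartesian closed full subcategory of the pointed
stably compact spaces, and also of the pointed core-compact dcpos.
\end{corollary}

In view of \cite{JJKLZ}, one might expect cartesian closure to force
continuity without help from $\Test$. It does not, even in the presence of all
RB-domains.

\begin{theorem}\label{thm:second}
There is a cartesian closed full subcategory of the pointed stably compact
spaces whose objects all carry the Scott topology, and which contains every
RB-domain as well as dcpos that are not continuous. Consequently, the pointed
stably compact spaces have no largest cartesian closed full subcategory.
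\end{theorem}

Thus the maximality in Corollary~\ref{cor:max} depends on the FS-domains that
are not RB-domains.

For Theorem~\ref{thm:main}, we construct a compact metric space $Z$ and prove
by $K$-theory that it has no fine rounding to finitely many formal balls. We
then show that an object of $\Cat$ which is not quasicontinuous yields such a
rounding. Theorem~\ref{thm:second} comes from a compactness theorem for
function spaces.

\begin{remark}[Comparison with recent work]
The starting point of this paper is Abbadini's proof that finite-image maps
into a formal-ball domain can be forced to have large radius \cite{Abbadini}.
The obstructions in \cite{Abbadini,CKL,Chen} are finite-dimensional and
analytic, and they use inputs with a whole interval of radii. We need an
obstruction that is already present at input radius $0$, together with a
matching upper bound on dimension.

Luan and Li characterize the spaces $X$ such that $[X\to R]$ is an RB-domain
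for every RB-domain $R$, and they show that $X$ need not be a domain
\cite{LL}. We use their theorem for the RB-domains in
Theorem~\ref{thm:second}, and nowhere else. He, Li, Zhou, and Zhou use domains
that are not RB-domains as \emph{sources} of function spaces that fail to be
meet-continuous \cite{HLZZ}. Here such a domain is the \emph{target}, and it
tests whether the source is continuous.
\end{remark}

\section{Topological setup and the test domain}\label{sec:setup}

\subsection{Spaces, domains, and exponentials}

Our references for this subsection are \cite{GHKLMS,GL}.

All spaces are $T_0$, and $\dle$ denotes the specialization order. A space is
\emph{pointed} if it has a least element $\bot$. Dcpos carry the Scott topology
unless another one is specified, and a \emph{domain} is a continuous dcpo. A
pointed dcpo is an \emph{FS-domain} if its identity is a directed supremum of
Scott-continuous maps $f$, each admitting a finite set that meets every
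interval $[f(x),x]$. It is an \emph{RB-domain} if these maps can be taken with
finite image. An \emph{L-domain} is a pointed domain whose principal ideals
are complete lattices.

\begin{definition}
A \emph{d-space} is a space that is a dcpo under $\dle$ and whose open sets
are Scott-open. A space is \emph{core-compact} if its lattice of open sets is
continuous. It is \emph{stably compact} if it is sober, compact, and locally
compact, and binary intersections of compact upper sets are compact.
\end{definition}

Sober spaces and dcpos are d-spaces, locally compact spaces are core-compact,
and FS-domains are stably compact. Continuous maps between d-spaces preserve
directed suprema, and pointwise directed suprema of such maps are continuous.
If $V\ll W$ are open sets, every ultrafilter containing $V$ has a limit in $W$.

\subsection{The test domain}

For $j\geq0$, let $m_j=2\cdot3^j$ and $H_j=\CC^{m_j}$.

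\begin{definition}
Let $Z$ be the set of sequences $z=(P_j,T_j)_{j\geq0}$ such that $P_j$ is an
orthogonal projection of rank one on $H_j$, $T_0=0$, and, for $j\geq1$,
$T_j\colon H_j^{\otimes3}\to H_{j-1}$ is a linear map with
\[
  T_j^*T_j=P_j^{\otimes3},\qquad T_jT_j^*=P_{j-1}.
\]
Using operator norms, put
\[
  d(z,z')=\sup_{j\geq0}\,3^{-j}
  \max\bigl\{\norm{P_j(z)-P_j(z')},\ \norm{T_j(z)-T_j(z')}\bigr\}.
\]
\end{definition}

This is a compact metric space. The ranges of the $P_j$ form line bundles
$L_j$ over $Z$, and $T_j$ is a unitary isomorphism
$L_j^{\otimes3}\cong L_{j-1}$.

Let $Z_k$ be the space of finite sequences $(P_j,T_j)_{j\leq k}$ satisfying
the same conditions, so that $Z=\varprojlim Z_k$. Given $P_j$, a choice of
$(P_{j-1},T_j)$ amounts to a choice of a unit vector in
$\Hom(L_j^{\otimes3},H_{j-1})$. Hence $Z_k$ is obtained from
$\CC P^{m_k-1}$ by taking successively the unit sphere bundles of
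\begin{equation}\label{eq:tower}
  \Hom(L_j^{\otimes3},H_{j-1}),\qquad j=k,k-1,\dots,1.
\end{equation}
In particular, $Z_k$ is a closed smooth manifold, and
\begin{equation}\label{eq:dim}
  \dim Z_k<\sum_{j\leq k}2m_j<6\cdot3^k.
\end{equation}

Let $\Ball=(Z\times[0,\infty))\cup\{\bot\}$ be the poset of formal balls of
$Z$ with a least element adjoined, where
\[
  (c,r)\dle(c',r')\quad\Longleftrightarrow\quad d(c,c')\leq r-r'.
\]
Since $Z$ is compact, $\Ball$ is a countably based FS-domain, in which
$(c,r)\ll(c',r')$ if and only if $d(c,c')<r-r'$ \cite{Lawson08}.

\begin{definition}[The test domain]
Let $\Test=\Ball\cup\{\alpha,\beta,\top\}$, where $\alpha$ and $\beta$ are
incomparable and lie above all of $\Ball$, and $\top$ is the greatest element.
\end{definition}

The set $\Ball$ is Scott-closed in $\Test$. An approximate identity of $\Ball$
extends to $\Test$ by fixing the three new points, which we add to the
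separating sets. So $\Test$ is a countably based FS-domain. It is not an
L-domain, because $\alpha$ and $\beta$ have no meet.

From now until the end of the proof of Theorem~\ref{thm:main}, $\Cat$ is a
category as in that theorem, and $[X\to Y]$ is the exponential in $\Cat$. We
do not assume that it carries any particular function-space topology.

\begin{lemma}[Exponentials]\label{lem:exp}
The points of $[X\to Y]$ are the continuous maps $X\to Y$, and their
specialization order is the pointwise order. For $x\in X$ and open sets
$U\subseteq X$ and $O\subseteq Y$, the sets
\[
  \{f\mid f(x)\in O\}\qquad\text{and}\qquad\{f\mid U\ll f^{-1}(O)\}
\]
are open.
\end{lemma}

\begin{proof}
The points are identified by testing with the one-point space. Evaluation is
jointly continuous, so the first set is open, and $f\dle g$ implies
$f(x)\dle g(x)$ for all $x$. Conversely, suppose that $f$ is pointwise below
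$g$. The map $\Test\times X\to Y$ sending $(t,x)$ to $f(x)$ if $t=\bot$, and to
$g(x)$ otherwise, is continuous. Its transpose is monotone, so $f\dle g$.

Finally, let $U\ll f^{-1}(O)$, and interpolate $U\ll U'\ll f^{-1}(O)$. For each
$x\in f^{-1}(O)$, evaluation maps some open box $\mathcal N_x\times W_x$ around
$(f,x)$ into $O$. Finitely many $W_x$ cover $U'$. Every $g$ in the
intersection of the corresponding $\mathcal N_x$ satisfies
$U\ll U'\subseteq g^{-1}(O)$.
\end{proof}

\section{The main idea}

This section is informal, and nothing later depends on it.

At scale $\gamma=3^{-k}$, the space $Z$ looks like the manifold $Z_k$, whose
dimension is of order $1/\gamma$. Suppose that we want to replace each point
of $Z$ by one of finitely many nearby formal balls, continuously for the Scott
topology. The obvious method covers $Z$ by about $1/\gamma$ families of
disjoint sets of diameter $\gamma$. Each change of family makes the centre
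jump by about $\gamma$, and the radius has to pay for the jump. So the radii
stay bounded as $\gamma\to0$, but they do not tend to $0$.

Our first conclusion is that no method makes them tend to $0$. The classes
$x_j=1-[L_j]$ satisfy $x_{j}\equiv x_{j+1}^3$ modulo $3$. A class that vanishes
on each of three sets has cube zero on their union. So, if $x_{j+1}$ vanishes
over each third of an interval of radii, then $x_j$ vanishes over the whole
interval. With finitely many balls, the classes vanish over all sufficiently
short intervals. It follows that $x_0$ vanishes modulo $3$, and this is false.

Our second conclusion is that an object $X$ of $\Cat$ which is not
quasicontinuous reduces the cost of the obvious method by a large constant
factor. Call $f\colon X\to\Test$ \emph{defined} at $x$ if $f(x)\in\Ball$.
Cartesian closure provides a monotone functional $h$ that returns a formal
ball as soon as $f$ is defined \emph{somewhere} in a small open set $U$, and
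that enlarges balls only slightly. If $U$ is not covered by few principal
filters, we can distribute the work of rounding among the points of $U$. Each
point rounds a part of $Z$ at low cost, and $h$ assembles the parts.

The two conclusions contradict each other. For this, the cost of rounding $Z$
has to be both positive and finite, which is why the dimensions $m_j$ and the
weights $3^{-j}$ are reciprocal up to a constant.

\section{Cube roots of line bundles obstruct finite rounding}

\begin{definition}
A \emph{$\delta$-rounding} of $Z$ is a map $\sigma\colon Z\to Z\times[0,\delta)$
with finite image such that, for every $z\in Z$,
\begin{enumerate}
\item the centre of $\sigma(z)$ is at distance less than $\delta$ from $z$;
\item $\sigma(z)\dle\sigma(z')$ for all $z'$ in some neighbourhood of $z$.
\end{enumerate}
\end{definition}

We write $K^0$ for complex $K$-theory, and $y\equiv y'$ if $y-y'$ is a multiple
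of $3$. For a line bundle $L$,
\begin{equation}\label{eq:frobenius}
  1-[L]^3\equiv(1-[L])^3.
\end{equation}
We need two standard facts, which are derived in Appendix~\ref{app:K}.

\begin{lemma}[$K$-theory modulo $3$]\label{lem:K}
\leavevmode
\begin{enumerate}
\item Let $E=E_1\oplus\dots\oplus E_n$ be a sum of complex line bundles over a
finite complex $Y$, with $\prod_i(1-[E_i])\equiv0$. Then the pullback
$K^0(Y)/3\to K^0(S(E))/3$ to the unit sphere bundle is injective.
\item Let the vertices of a finite simplicial complex $N$ be partitioned into
three sets, spanning full subcomplexes $N_1,N_2,N_3$. If $y\in K^0(N)$
satisfies $y|_{N_s}\equiv0$ for $s=1,2,3$, then $y^3\equiv0$.
\end{enumerate}
\end{lemma}

\begin{lemma}[A surviving class]\label{lem:survive}
In $K^0(Z)$ we have $1-[L_0]\not\equiv0$.
\end{lemma}

\begin{proof}
Write $x_j=1-[L_j]$ on every space on which $L_j$ is defined. By continuity of
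$K$-theory, $K^0(Z)=\varinjlim K^0(Z_k)$. So it suffices to prove
$x_0\not\equiv0$ on each $Z_k$.

We have $K^0(\CC P^{m_j-1})=\ZZ[x_j]/(x_j^{m_j})$ \cite{Atiyah}. Since $L_j$ is
always pulled back from this projective space, $x_j^{m_j}=0$ wherever $x_j$ is
defined. The bundle in \eqref{eq:tower} is the sum of $m_{j-1}$ copies of the
dual of $L_j^{\otimes3}$. By \eqref{eq:frobenius},
\[
  (1-[L_j]^{-3})^{m_{j-1}}
  \equiv(-[L_j]^{-3})^{m_{j-1}}\,x_j^{3m_{j-1}}=0,
\]
because $3m_{j-1}=m_j$. Applying Lemma~\ref{lem:K}(1) at each stage, we find
that $K^0(\CC P^{m_k-1})/3\to K^0(Z_k)/3$ is injective. Since $3^k<m_k$, this
gives $x_k^{3^k}\not\equiv0$ on $Z_k$. Finally, $x_0\equiv x_k^{3^k}$ by
\eqref{eq:frobenius}.
\end{proof}

The next proof repeats the classical cup-length argument of
Lusternik--Schnirelmann theory at every scale. It is related in spirit to the
use of $K$-theory for infinite-dimensional compacta in \cite{Taylor}, and for
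equivariant maps out of lens spaces in \cite{Meyer}.

\begin{theorem}[No fine rounding]\label{thm:no-rounding}
The space $Z$ has no $\frac1{30}$-rounding.
\end{theorem}

\begin{proof}
Put $\delta=1/30$, and suppose that $\sigma$ is a $\delta$-rounding. Let $A$ be
its image, and write $a=(c_a,r_a)$ for $a\in A$. Let $N$ be the order complex
of $A$, whose simplices are the nonempty chains in $A$.

An \emph{interval of level $j$} is one of the $3^j$ half-open intervals of
length $3^{-j}\delta$ that partition $[0,\delta)$. For such an interval $J$,
let $N_J$ be the full subcomplex spanned by the vertices $a$ with $r_a\in J$.
If $a$ and $b$ lie in a common simplex of $N_J$, they are comparable, and so
\begin{equation}\label{eq:close}
  d(c_a,c_b)\leq|r_a-r_b|<3^{-j}\delta.
\end{equation}

We first construct line bundles on these subcomplexes. For $p\in N$ with
barycentric coordinates $(t_a)$, put
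\[
  \bar P_i(p)=\sum_at_aP_i(c_a),\qquad \bar T_i(p)=\sum_at_aT_i(c_a).
\]
Let $J$ have level $j$, let $p\in N_J$, and let $i\leq j+1$. Choose $a$ with
$t_a>0$. By \eqref{eq:close}, the operators $\bar P_i(p)$ and $\bar T_i(p)$ are
within $3\delta$ of $P_i(c_a)$ and $T_i(c_a)$, respectively. So the Hermitian
operator $\bar P_i(p)$ has one simple eigenvalue within $3\delta$ of $1$, and
its other eigenvalues are within $3\delta$ of $0$. Let $\Pi_i(p)$ be its
spectral projection for $(1/2,\infty)$. This has rank one, depends
continuously on $p$, and satisfies
\begin{equation}\label{eq:projection}
  \norm{\Pi_i(p)-P_i(c_a)}\leq6\delta.
\end{equation}
The ranges of $\Pi_i$ form a line bundle $\Lambda_i$ on $N_J$. The definition
of $\Pi_i$ does not mention $J$, so these bundles are compatible with
restriction.

For $1\leq i\leq j+1$, we have $T_i=P_{i-1}T_iP_i^{\otimes3}$ at $c_a$.
Therefore
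\[
  \norm{\Pi_{i-1}(p)\,\bar T_i(p)\,\Pi_i(p)^{\otimes3}-T_i(c_a)}
  \leq6\delta+3\delta+18\delta<1=\norm{T_i(c_a)}.
\]
Thus $\Pi_{i-1}\bar T_i\Pi_i^{\otimes3}$ vanishes nowhere, and it is an
isomorphism $\Lambda_i^{\otimes3}\cong\Lambda_{i-1}$. With
$y_i=1-[\Lambda_i]$, we obtain
\begin{equation}\label{eq:cube}
  y_j\equiv y_{j+1}^3\qquad\text{in }K^0(N_J).
\end{equation}

We claim that $y_j\equiv0$ on $N_J$ for every $j$ and every interval $J$ of
level $j$. For large $j$, each such interval contains at most one of the
numbers $r_a$. Distinct balls of equal radius are incomparable, so $N_J$ is
then discrete and $y_j=0$. Now assume the claim at level $j+1$, and let $J$
have level $j$. The class $y_{j+1}$ is defined on $N_J$, and it restricts to a
multiple of $3$ on the subcomplexes given by the three thirds of $J$.
Lemma~\ref{lem:K}(2) and \eqref{eq:cube} give $y_j\equiv0$. This proves the
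claim by downward induction. In particular, $y_0\equiv0$ on $N$.

It remains to return to $Z$. For $a\in A$, let $\rho_a(z)$ be the distance from
$z$ to $\sigma^{-1}(a)$, and put
\[
  U_a=\{z\mid \rho_a(z)<\delta,\text{ and }\rho_a(z)<\rho_b(z)
  \text{ for all $b\in A$ incomparable with $a$}\}.
\]
This set is open. It contains $\sigma^{-1}(a)$, by condition (2) in the
definition of a rounding. If $a$ and $b$ are incomparable, then
$U_a\cap U_b=\varnothing$. So a partition of unity subordinate to $(U_a)$ defines
a continuous map $\lambda\colon Z\to N$. If the $a$-coordinate of $\lambda(z)$
is positive, then $d(z,c_a)<2\delta$. By \eqref{eq:projection},
\[
  \norm{\Pi_0(\lambda(z))-P_0(z)}\leq8\delta<1.
\]
Hence $P_0$ restricts to an isomorphism $\lambda^*\Lambda_0\cong L_0$, and
$1-[L_0]=\lambda^*y_0\equiv0$. This contradicts Lemma~\ref{lem:survive}.
\end{proof}

\section{Cartesian closure forces finite covers}

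Throughout this section,
\[
  \eps=\frac1{200},\qquad M=10^4.
\]

\subsection{A selection functional}

For dcpos with the Scott topology, the following lemma is due to Jia, Jung, and
Li \cite{JJL}, building on \cite{JJKLZ}. We need it for d-spaces, and we use
their reduction to well-ordered chains.

\begin{lemma}[Meet-continuity]\label{lem:mc}
Let $E$ be a pointed object of $\Cat$, let $V\subseteq E$ be open, and let
$a\in V$. If $\Delta\subseteq E$ is directed and $a\dle\sup\Delta$, then some
point of $V$ lies below both $a$ and a member of $\Delta$.
\end{lemma}

\begin{proof}
The lower set $Y=\{y\mid V\cap\dn a\cap\dn y=\varnothing\}$ does not contain
$\sup\Delta$. So it suffices to show that $Y$ is closed under directed suprema.
By Iwamura's lemma \cite{Markowsky}, it is enough to treat nonempty
well-ordered chains.

Suppose that $(d_i)_{i<\kappa}$ is an increasing chain in $Y$ whose supremum
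$d_\kappa$ is not in $Y$. Passing to a cofinal subchain, we may assume that
$\kappa$ is an infinite regular cardinal. Since $Y$ is a lower set, we may also
assume that $d_i=\sup_{j<i}d_j$ at limit ordinals $i$. Choose $b\in V$ below
$a$ and $d_\kappa$. Then
\begin{equation}\label{eq:disjoint}
  V\cap\dn b\cap\dn d_i=\varnothing\qquad(i<\kappa).
\end{equation}

For a nondecreasing map $u\colon\kappa\to\kappa$, let $\iota_u(x)$ be the least
$j<\kappa$ with $x\dle d_{u(j)}$, or $\kappa$ if there is none. For
$k\leq\kappa$, define $G_{u,k}\colon E\to E$ by
\[
  G_{u,k}(x)=
  \begin{cases}
    \bot, & x\notin V,\\
    b, & x\in V\cap\dn b,\\
    d_{\max(k,\iota_u(x))}, & x\in V\setminus\dn b.
  \end{cases}
\]
This map is continuous. Indeed, let $O\neq E$ be open. If $d_\kappa\notin O$,
the preimage of $O$ is empty. Otherwise, the least $j$ with $d_j\in O$ is zero
or a successor. By \eqref{eq:disjoint}, the preimage of $O$ is then obtained
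from $V$ by removing $\dn b$ if $b\notin O$, and removing $\dn d_{u(j-1)}$ if
$j>k$. So it is open.

The map $G=G_{u,\kappa}$ does not depend on $u$, and
$G=\sup_{k<\kappa}G_{u,k}$ for every $u$. It belongs to the open set
$\mathcal N=\{g\mid g(b)\in V\}$ of $[E\to E]$. By core-compactness, there is an
open set $\mathcal N'$ with $G\in\mathcal N'\ll\mathcal N$.

Fix $k<\kappa$, and write $G_{i,k}$ for $G_{u,k}$ when $u$ is constant with
value $i$. These maps decrease as $i$ increases. If a continuous map $g$ lies
below all of them, then $g(b)\dle b$ and
\[
  g(b)\dle g(d_\kappa)=\sup_{i<\kappa}g(d_i)\dle d_k.
\]
By \eqref{eq:disjoint}, $g\notin\mathcal N$. So the complements of the closed
sets $\dn G_{i,k}$ form an increasing open cover of $\mathcal N$, and one of
them contains $\mathcal N'$. Thus $G_{i,k}\notin\mathcal N'$ for all
sufficiently large $i$.

Since $\kappa$ is regular, there is a nondecreasing $u$ such that
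$G_{u(k),k}\notin\mathcal N'$ for all $k<\kappa$. We have
$G_{u,k}\dle G_{u(k),k}$, so no $G_{u,k}$ with $k<\kappa$ lies in
$\mathcal N'$. But their supremum $G$ does, and $\mathcal N'$ is Scott-open.
This is a contradiction.
\end{proof}

\begin{proposition}[Selection]\label{prop:selection}
Let $X$ be an object of $\Cat$, let $V\subseteq X$ be open, and let $x_0\in V$.
There are an open set $U$ with $x_0\in U\subseteq V$ and a monotone map
$h\colon[X\to\Test]\to\Test$ such that:
\begin{enumerate}
\item if $f(x)\in\Ball$ for some $x\in U$, then $h(f)\in\Ball$;
\item if $z\in Z$ and $(z,2\eps)\dle f(v)$ for all $v\in V$, then
$(z,5\eps)\dle h(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E=[[X\to\Test]\to\Test]$, a pointed object of $\Cat$. Choose an $\eps$-net
$z_1,\dots,z_s$ in $Z$. Let $g_t\colon X\to\Test$ have value $(z_t,3\eps)$ on
$V$ and $\bot$ elsewhere. The set
\[
  \mathcal O=\{h\in E\mid (z_t,4\eps)\ll h(g_t)\text{ for }t=1,\dots,s\}
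\]
is open and contains the evaluation map $\ev_{x_0}$.

For an open neighbourhood $W$ of $x_0$, put
\[
  \alpha_W(f)=
  \begin{cases}
    \top, & W\ll f^{-1}(\Test\setminus\Ball),\\
    \alpha, & \text{otherwise},
  \end{cases}
\]
and define $\beta_W$ in the same way with $\beta$ in place of $\alpha$. By
Lemma~\ref{lem:exp}, these maps belong to $E$. They increase as $W$ shrinks.
Moreover, $\ev_{x_0}\dle\sup_W\alpha_W$. Indeed, if $f(x_0)\in\Ball$, then
$f(x_0)\dle\alpha$; otherwise $\alpha_W(f)=\top$ for some $W$, since $X$ is
core-compact. Likewise, $\ev_{x_0}\dle\sup_W\beta_W$.

Lemma~\ref{lem:mc} gives $h_1\in\mathcal O$ below $\ev_{x_0}$ and some
$\alpha_{W_1}$. Applied again, it gives $h\in\mathcal O$ below $h_1$ and some
$\beta_{W_2}$. Put $U=V\cap W_1\cap W_2$.

If $f(x)\in\Ball$ for some $x\in U$, then $\alpha_{W_1}(f)=\alpha$ and
$\beta_{W_2}(f)=\beta$. So $h(f)$ lies below both $\alpha$ and $\beta$, which
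proves (1). For (2), choose $t$ with $d(z,z_t)\leq\eps$. Then $g_t\dle f$, and
\[
  (z,5\eps)\dle(z_t,4\eps)\dle h(g_t)\dle h(f).\qedhere
\]
\end{proof}

\subsection{Distributing a rounding over a finite set}

The following covers are the shifted systems of cubes used by Kolmogorov and
Ostrand for Hilbert's thirteenth problem; see \cite{Ostrand}.

\begin{lemma}[Almost complete covers]\label{lem:towns}
Let $\gamma=3^{-k}$ with $k\geq0$, and let $\Theta$ be a nonempty finite set.
There are sets $Z^\theta\subseteq Z$, for $\theta\in\Theta$, such that:
\begin{enumerate}
\item each $Z^\theta$ is a finite disjoint union of nonempty closed sets of
diameter at most $\gamma$, called its \emph{blocks};
\item each $z\in Z$ lies outside $Z^\theta$ for at most $12/\gamma$ indices
$\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $w=12/\gamma$. By \eqref{eq:dim} and Whitney's embedding theorem, $Z_k$
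embeds in $\R^w$. The composite $e\colon Z\to Z_k\to\R^w$ has fibres of diameter
at most $2\cdot3^{-k-1}<\gamma$. By compactness, there is $\eta>0$ such that
$\norm{e(z)-e(z')}_\infty\leq\eta$ implies $d(z,z')<\gamma$. After rescaling
$e$, we may take $\eta=1$.

Identify $\Theta$ with $\{0,\dots,q-1\}$, and put
\[
  Y_\theta=\R\setminus\bigcup_{n\in\ZZ}
  \Bigl(n+\frac\theta q,\ n+\frac{\theta+1}q\Bigr),
  \qquad Z^\theta=e^{-1}(Y_\theta^{\,w}).
\]
The set $Y_\theta^{\,w}$ is a disjoint union of closed cubes of side less than
$1$. Finitely many of them meet $e(Z)$, and their preimages are the blocks.
Each real number lies outside at most one $Y_\theta$, which gives (2).
\end{proof}

\begin{proposition}[Distributed rounding]\label{prop:family}
Let $V$ be an open subset of a space $X$. Let $F\subseteq V$ be a finite set
that is not contained in $\up\{v_1,\dots,v_M\}$ for any $v_1,\dots,v_M\in V$.
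Then there are continuous maps $f_z\colon X\to\Test$, for $z\in Z$, only
finitely many of them distinct, such that for every $z\in Z$:
\begin{enumerate}
\item $f_z(x)\in\Ball$ for some $x\in F$;
\item $(z,2\eps)\dle f_z(v)$ for all $v\in V$;
\item $f_z\dle f_{z'}$ pointwise for all $z'$ in some neighbourhood of $z$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in V$, put $\varphi(v)=F\cap\up v$, and let
$\Omega=\{\varphi(v)\mid v\in V\}$. This is a finite family, and no $M$ of its
members cover $F$.

Since $24/M<\eps$, we may choose $\gamma=3^{-k}\leq\eps$ with
$24/M+2\gamma(1+|F|)\leq\eps$. Put $n=\lfloor12/(\gamma M)\rfloor+1$. Then
\begin{equation}\label{eq:budget}
  nM>12/\gamma,\qquad 2\gamma(n+|F|)\leq\eps.
\end{equation}
Apply Lemma~\ref{lem:towns} with $\Theta=\{1,\dots,n\}\times\Omega$, and choose
a base point in each block of each $Z^{i,\omega}$.

For $z\in Z$ and $\psi\in\Omega$, define
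\[
  I(z,\psi)=\{i\mid\text{for some $x\in\psi$, we have $z\in Z^{i,\omega}$ for
  all $\omega\in\Omega$ with $x\in\omega$}\}.
\]
If this set is empty, put $p(z,\psi)=\top$. Otherwise let $i$ be its largest
element. Taking $\omega=\psi$ shows that $z\in Z^{i,\psi}$. Let $c$ be the base
point of the block of $Z^{i,\psi}$ that contains $z$, and put
\[
  p(z,\psi)=\bigl(c,\ 2\gamma(i+|\psi|)\bigr).
\]
Finally, set $f_z(v)=p(z,\varphi(v))$ for $v\in V$, and $f_z=\bot$ outside $V$.
There are only finitely many such maps. Each ball $p(z,\psi)$ has its centre
within $\gamma\leq\eps$ of $z$, and radius at most $\eps$ by
\eqref{eq:budget}. This proves (2).

We shall use twice the following consequence of the triangle inequality:
\begin{equation}\label{eq:jump}
  d(c,z)\leq\gamma,\quad d(c',z)\leq\gamma,\quad r-r'\geq2\gamma
  \quad\Longrightarrow\quad(c,r)\dle(c',r').
\end{equation}

We check that $f_z$ is continuous. If $\psi'\subsetneq\psi$ in $\Omega$, then
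$I(z,\psi')\subseteq I(z,\psi)$ and $|\psi'|<|\psi|$. So either
$p(z,\psi')=\top$ or \eqref{eq:jump} applies, and in both cases
$p(z,\psi)\dle p(z,\psi')$. Each $v\in V$ has the open neighbourhood
$V\setminus\dn(F\setminus\varphi(v))$. For $v'$ in it, we have
$\varphi(v')\subseteq\varphi(v)$, and hence $f_z(v)\dle f_z(v')$. This gives
continuity at $v$. At points outside $V$ the value is $\bot$, and there is
nothing to check.

For (3), remove from $Z$ all blocks that do not contain $z$. What remains is an
open neighbourhood of $z$. If $z'$ belongs to it, then every block containing
$z'$ contains $z$. Hence $I(z',\psi)\subseteq I(z,\psi)$ for every $\psi$. If
$I(z',\psi)$ is empty, then $p(z',\psi)=\top$. If the two sets have the same
largest element, then $p(z',\psi)=p(z,\psi)$. In the remaining case, both
centres lie in blocks containing $z$, and \eqref{eq:jump} applies. In every
case $p(z,\psi)\dle p(z',\psi)$.

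It remains to prove (1). By Lemma~\ref{lem:towns}(2) and \eqref{eq:budget},
fewer than $nM$ pairs $(i,\omega)$ satisfy $z\notin Z^{i,\omega}$. So there is
an $i$ for which fewer than $M$ sets $\omega$ do. These sets do not cover $F$,
and we choose $x\in F$ outside all of them. Since $x\in\varphi(x)$, we have
$i\in I(z,\varphi(x))$. Therefore $f_z(x)\in\Ball$.
\end{proof}

\section{No cartesian closed extension of the FS-domains}

We now apply the selection functional to the distributed rounding.

\begin{theorem}[Finite covers]\label{thm:covers}
Let $X$ be an object of $\Cat$, and let $W$ be an open neighbourhood of
$x_0\in X$. There are $w_1,\dots,w_M\in W$ such that $\up\{w_1,\dots,w_M\}$ is a
neighbourhood of $x_0$.
\end{theorem}

\begin{proof}
Choose an open set $V$ with $x_0\in V\ll W$, and take $U$ and $h$ from
Proposition~\ref{prop:selection}. We claim that every finite $F\subseteq U$ is
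contained in $\up\{v_1^F,\dots,v_M^F\}$ for some $v_1^F,\dots,v_M^F\in V$.

Suppose that this fails for $F$. Take $(f_z)$ from
Proposition~\ref{prop:family}, and put $\sigma(z)=h(f_z)$. Items (1) and (2) of
the two propositions give
\[
  (z,5\eps)\dle\sigma(z)\in\Ball.
\]
So $\sigma(z)$ is a formal ball of radius at most $5\eps$, with centre within
$5\eps$ of $z$. The map $\sigma$ has finite image. Since $h$ is monotone,
$\sigma(z)\dle\sigma(z')$ for all $z'$ near $z$. As $5\eps=1/40<1/30$, this
contradicts Theorem~\ref{thm:no-rounding}. The claim follows.

On the set of finite subsets of $U$, choose an ultrafilter that contains
$\{F\mid x\in F\}$ for every $x\in U$. Since $V\ll W$, each family $(v_s^F)_F$
converges along this ultrafilter to some $w_s\in W$. Given $x\in U$, there is
$s\leq M$ such that $\{F\mid v_s^F\dle x\}$ belongs to the ultrafilter. Since
$\dn x$ is closed, $w_s\dle x$. Thus $U\subseteq\up\{w_1,\dots,w_M\}$.
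\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be an object of $\Cat$, and let $x\in X$. By Theorem~\ref{thm:covers},
the neighbourhoods of $x$ of the form $\up G$, with $G$ finite, form a
neighbourhood base. So they form a filtered family with intersection $\up x$.
By Rudin's lemma, if the intersection of a filtered family of finitely
generated upper sets in a dcpo lies in a Scott-open set, then so does one
member of the family \cite[Section~5.2]{GL}. Hence every Scott-open subset of
$X$ is open. Thus $X$ carries the Scott topology, and the neighbourhood bases
just described show that it is quasicontinuous.

Every cartesian closed full subcategory of quasicontinuous dcpos consists of
domains \cite{JJKLZ}. This proves the first assertion. The pointed objects of
$\Cat$ are closed under finite products and exponentials. By Jung's
classification \cite{Jung}, they are all FS-domains or all L-domains. The
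object $\Test$ excludes the second case.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:max}]
Let $\Cat$ be a cartesian closed full subcategory of either category, and
suppose that it contains the FS-domains. By Theorem~\ref{thm:main}, we need only
check that a product $X\otimes Y$ in $\Cat$ is the topological product.
Testing with the one-point space and the two-element chain shows that
$X\otimes Y$ is the set $X\times Y$ with the product order.

For dcpos this suffices, because the Scott topology of a product of
core-compact dcpos is the product topology \cite[Section~II-4]{GHKLMS}.

For stably compact spaces, the map $x\mapsto(x,\bot)$ into $X\otimes Y$ is
continuous. So, for a compact upper set $Q\subseteq X$, the set
$Q\times Y=\up(Q\times\{\bot\})$ is compact in $X\otimes Y$, and the same holds
for the other factor. The continuous bijection $X\otimes Y\to X\times Y$ is
therefore also continuous for the patch topologies, which are compact
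Hausdorff. Hence it is a patch homeomorphism and an order isomorphism. Since
the open sets are the patch-open upper sets, it is a homeomorphism.
\end{proof}

\section{RB-domains do not force continuity}

We use the following facts about a stably compact space
\cite[Sections~VI-1 and VI-6]{GHKLMS}. Its patch topology is compact Hausdorff
and its order is patch-closed. Its compact upper sets are the patch-closed
upper sets. If $O$ is patch-closed, then so is $\dn O$, and a nonempty
patch-closed filtered set has a least element. Finally, a locally compact space
is stably compact if and only if every ultrafilter on it has a greatest limit.

\begin{definition}
A space \emph{has local lower bounds} if, for every open neighbourhood $W$ of a
point $x$, there is a neighbourhood of $x$ any two points of which have a common
lower bound in $W$. A \emph{stably compact semilattice} is a pointed stably
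compact space in which binary meets exist and are jointly continuous.
\end{definition}

Domains and stably compact semilattices have local lower bounds, and the
property passes to finite products.

\begin{proposition}[Stably compact function spaces]\label{prop:ascoli}
Let $X$ be a locally compact space with local lower bounds, and let $Y$ be
stably compact. Then $C(X,Y)$ is stably compact in the compact-open topology.
\end{proposition}

\begin{proof}
Write $[A,B]=\{f\in C(X,Y)\mid f(A)\subseteq B\}$. Let $\mathfrak U$ be an
ultrafilter on $C(X,Y)$. For $x\in X$, let $\Phi(x)$ be the intersection of the
patch closures of the sets
\[
  \mathcal A(W)=\{f(w)\mid f\in\mathcal A,\ w\in W\},
\]
where $\mathcal A\in\mathfrak U$ and $W$ is an open neighbourhood of $x$. By
compactness, $\Phi(x)$ is nonempty, and every patch-open set containing
$\Phi(x)$ contains some $\mathcal A(W)$.

We claim that $\Phi(x)$ is filtered. Suppose that $y_1,y_2\in\Phi(x)$ have no
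common lower bound in $\Phi(x)$. By compactness and closedness of the order,
they have closed neighbourhoods $O_1,O_2$ in the patch topology such that
$\dn O_1\cap\dn O_2$ misses $\Phi(x)$. This set then misses some
$\mathcal A(W)$. Choose an open neighbourhood $U$ of $x$ any two points of
which have a lower bound in $W$. For $i=1,2$, the set
$\{f\mid f(U)\cap O_i\neq\varnothing\}$ meets every member of $\mathfrak U$, so
it belongs to $\mathfrak U$. Thus there are $f\in\mathcal A$ and $x_1,x_2\in U$
with $f(x_i)\in O_i$. A lower bound $w\in W$ of $x_1$ and $x_2$ gives
$f(w)\in\dn O_1\cap\dn O_2$, a contradiction.

Let $g(x)$ be the least element of $\Phi(x)$. For an open set $W$ and a compact
upper set $Q$, the definition of $\Phi$ gives
\begin{equation}\label{eq:trap}
  [W,Q]\in\mathfrak U\quad\Longrightarrow\quad g(W)\subseteq Q.
\end{equation}
Suppose that $g(x)\in\Int Q$. Then $\Phi(x)\subseteq\Int Q$, so
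$[W,Q]\in\mathfrak U$ for some open neighbourhood $W$ of $x$. By
\eqref{eq:trap} and local compactness of $Y$, the map $g$ is continuous. If
$g\in[K,V]$ with $K$ compact and $V$ open, we cover $K$ by finitely many such
sets $W$, each with $Q\subseteq V$, and obtain $[K,V]\in\mathfrak U$. So $g$ is a
limit of $\mathfrak U$.

Let $g'$ be any limit, and suppose that $g'(x)\in\Int Q$. Choose a compact
neighbourhood $K$ of $x$ with $g'\in[K,\Int Q]$. Then
$[\Int K,Q]\in\mathfrak U$, so $g(x)\in Q$. It follows that $g'\dle g$, and $g$
is the greatest limit.

It remains to prove local compactness. By \eqref{eq:trap}, finite intersections
of sets $[W,Q]$ are compact. Given $f\in[K,V]$, choose a compact upper set
$Q\subseteq V$ with $f(K)\subseteq\Int Q$, and then a compact set
$K'\subseteq f^{-1}(\Int Q)$ with $K\subseteq\Int K'$. We obtain
\[
  f\in[K',\Int Q]\subseteq[\Int K',Q]\subseteq[K,V].
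\]
Taking finite intersections gives a base of compact neighbourhoods of $f$.
\end{proof}

For semilattices, the next lemma and the method of its proof are due to Lawson
\cite{Lawson73}.

\begin{lemma}\label{lem:scott}
A stably compact space with local lower bounds carries the Scott topology.
\end{lemma}

\begin{proof}
Let $C$ be Scott-closed, and let $x$ lie in its closure. We show that $x\in C$.
Consider a decreasing sequence $(Q_n)_{n\geq0}$ of compact upper neighbourhoods
of $x$ such that any two points of $Q_{n+1}$ have a lower bound in $Q_n$. By
patch compactness, $\bigcap_nQ_n$ is filtered, so it has a least element
$q\dle x$.

Choose $c_n\in C\cap Q_{n+1}$. For every $\ell$, downward induction from
$b_\ell=c_\ell$ gives a chain $b_0\dle\dots\dle b_\ell$ with
$b_n\in Q_n\cap\dn c_n$. By patch compactness, there is an infinite chain with
the same property. Its supremum lies in $C\cap\bigcap_nQ_n$, so $q\in C$.

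Any two such sequences have a common termwise refinement, so the resulting
points $q$ form a directed set. Every neighbourhood of $x$ contains one of them.
Hence their supremum is $x$, and $x\in C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Consider the spaces $R\times S$, where $R$ is an RB-domain and $S$ is a stably
compact semilattice. Up to homeomorphism, they are closed under finite
products. They are pointed and stably compact, and they have local lower
bounds. By Lemma~\ref{lem:scott}, they carry the Scott topology. So it suffices
to show that they are closed under the exponential of dcpos.

Let $X$ be one of them. Then $[X\to R\times S]\cong[X\to R]\times[X\to S]$.
By Proposition~\ref{prop:ascoli}, $C(X,S)$ is stably compact. Its pointwise meet
is continuous, because the compact-open topology is the exponential topology
for locally compact $X$. By Lemma~\ref{lem:scott}, this topology is the Scott
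topology. Thus $[X\to S]$ is a stably compact semilattice. In particular, these
semilattices form a cartesian closed category on their own.

For the other factor we use the theorem of Luan and Li \cite{LL}: if $X$ is a
stably compact web space, then $[X\to R]$ is an RB-domain for every RB-domain
$R$. Here $X$ is a \emph{web space} if $\up(W\cap\dn x)$ is a neighbourhood of
$x$ whenever $W$ is an open neighbourhood of $x$. This follows at once from
the existence of local lower bounds. So the category is cartesian closed.

Lawson constructed a compact Hausdorff topological semilattice that is not a
domain; see \cite{Lawson70} and \cite[Sections~VI-3 and VI-4]{GHKLMS}. With its
open upper sets as topology, it is a stably compact semilattice, so it belongs
to our category. A largest cartesian closed full subcategory of the pointed
stably compact spaces would contain this semilattice and all FS-domains. This
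is impossible by Corollary~\ref{cor:max}.
\end{proof}

\appendix

\section{\texorpdfstring{$K$}{K}-theory with coefficients modulo three}
\label{app:K}

Let $k^*=K^*(-;\ZZ/3)$, a cohomology theory on finite complexes. We use the
following properties \cite{AT}. Its groups are annihilated by $3$. It has
natural products
\[
  k^0(Y,A)\otimes k^0(Y,A')\longrightarrow k^0(Y,A\cup A').
\]
Reduction of coefficients $K^0\to k^0$ preserves products, and its kernel is
$3K^0$.

\begin{proof}[Proof of Lemma~\ref{lem:K}]
(1) The Thom isomorphism for $E$ \cite{Atiyah} holds also in $k^*$, by the
coefficient exact sequence and the five lemma. The exact sequence of the disc
and sphere bundles therefore gives an exact sequence
\[
  k^0(Y)\longrightarrow k^0(Y)\longrightarrow k^0(S(E)).
\]
The first map is multiplication by the Euler class, which is
$\prod_i(1-[E_i])$ up to a unit. So the first map is zero and the second is
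injective. Since $K^0(Y)/3$ embeds naturally in $k^0(Y)$, the assertion
follows.

(2) Let $A_s$ consist of the points of $N$ whose barycentric coordinates at the
vertices of $N_s$ have sum at least $1/3$. The subpolyhedra $A_1,A_2,A_3$ cover
$N$, and $A_s$ deformation retracts linearly onto $N_s$. So the reduction of $y$
vanishes on $A_s$, and it lifts to a class $u_s\in k^0(N,A_s)$. The reduction of
$y^3$ is then the image of
\[
  (u_1u_2)u_3\in k^0(N,A_1\cup A_2\cup A_3)=0.\qedhere
\]
\end{proof}

\end{document}
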